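# A short proof that the Manin–Stevens constant is a unit at semistable primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Česnavičius's theorem that the Manin constant of an optimal parametrization of an elliptic curve by $X_1(N)$ is a unit at every prime $p$ with $p^2\nmid N$. The proof also covers $X_0(N)$, and it treats $p=2$ like any other prime. A matrix computation shows that the trace of a $p$-integral cusp form along the parametrization is $p$-integral. The reciprocal of the Manin constant is then a $p$-integral intersection number.

## 1. Introduction

We identify a weight 2 cusp form $g=\sum a_n(g)q^n$ with the differential $g\,dq/q$. Let $f$ be a normalized newform of weight 2 on $\Gamma_0(N)$ with integer coefficients. For $i=0,1$, let $\pi_i\colon J_i(N)\to E_i$ be the elliptic quotient over $\mathbb Q$ attached to $f$ that is *optimal*, meaning that its kernel is connected. Every new elliptic optimal quotient of $J_0(N)$ or $J_1(N)$ arises in this way.

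Let $\phi_i\colon X_i(N)\to E_i$ be the parametrization obtained by choosing a rational cusp, and let $\omega_i$ be a Néron differential of $E_i$. Then
$$\phi_i^*\omega_i=c_i f\qquad\text{with } c_i\in\mathbb Q^\times .$$
Here $c_0$ is the Manin constant and $c_1$ is the Manin–Stevens constant. We use the model of $X_1(N)$ that classifies elliptic curves with a point of order $N$. The $\mu_N$-model is isomorphic to it through the Fricke involution and gives the same $c_1$ up to sign.

**Theorem.** *If $p$ is a prime with $p^2\nmid N$, then $\operatorname{ord}_p(c_1)=\operatorname{ord}_p(c_0)=0$. In particular, $c_1=\pm1$ and $c_0=\pm1$ when $N$ is squarefree.*

### Previous results

The integrality of $c_0$ and $c_1$ is due to Gabber, Edixhoven [Ed] and Stevens [St]. The theorem was proved for odd $p$ by Mazur [Ma], and for $p\nmid N$ by Abbes and Ullmo [AU]. The assertion about $c_1$ is the main theorem of Česnavičius [Č16]. There the remaining case $p=2$, $2\,\|\,N$ is settled by constructing oldforms, using intersection theory on integral modular curves.

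The simplest earlier proof that I know is Česnavičius's second one [Č18, §2], which also gives the assertion about $c_0$.

Recently Chi, Liu and Nie [CLN] proved that $c_0=\pm1$ and $c_1=\pm1$ for all $N$. Their argument rests on the unbounded denominators theorem [CDT]. For the primes with $p^2\nmid N$ it quotes [Č18] (see [CLN, §2.1]), so the theorem above is one of its inputs.

### What is new

The statement is known, and the contribution is a simpler proof. Like [Č16] and [Č18], we use classical Hecke theory and the Deligne–Rapoport model of the modular curve. The three further ingredients of [Č18] are replaced by direct computations.

| Ingredient of [Č18] | Replacement |
|---|---|
| The Néron model of $J_0(N)$, Raynaud's comparison of it with $\operatorname{Pic}^0$, and Grothendieck duality | Conjugate matrices have the same trace (Lemma 1) |
| Multiplicity one for differentials mod $p$ [ARS, Lemma 5.20], and the resulting freeness over a localized Hecke algebra | One identity of $q$-expansions, equation (3) |
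| Congruence modules, and Ribet's theorem that the modular degree divides the congruence number | One intersection number, equation (5) |

No earlier result about $c_0$ or $c_1$ is assumed.

Several ideas are inherited. The use of the duality between cusp forms and Hecke operators in this setting goes back to Ribet (see [Za]) and to [AU]. That the invertibility of $U_p$ controls the second component mod $p$ is the idea behind [Wi, Lemma 2.2], [ARS] and [Č18]. Lemma 1 is a version of the familiar principle that traces preserve logarithmic forms, and its proof is in the spirit of Tate's treatment of residues [Ta]. Section 5 is standard and is included for completeness.

## 2. The classical facts used

Fix $p$ with $p^2\nmid N$. Put $R=\mathbb Z_{(p)}$, $X=X_0(N)_{\mathbb Q}$ and $S=S_2(\Gamma_0(N))$. Let $S_R\subset S$ be the module of forms with all coefficients in $R$. If $p\mid N$, let $w$ be the Atkin–Lehner involution $w_p$ of $X$, acting on $S$ by pullback of differentials. If $p\nmid N$, put $w=1$.

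**(A) Hecke theory** ([DS, Chapters 5 and 6], [DI, §12]). The module $S_R$ is an $R$-lattice in the $\mathbb Q$-vector space $H^0(X,\Omega^1)$. The Hecke operators $T_n$, $n\geq 1$, commute and satisfy $a_1(T_ng)=a_n(g)$. They act on $H_1(X(\mathbb C),\mathbb Z)$ with $\int_{T_n\gamma}g=\int_\gamma T_ng$. We have $T_nf=a_n(f)f$. The Petersson complement $f^\perp$ is spanned by the oldforms and the other newforms, so every $T_n$ preserves it.

**(B) Atkin–Lehner relations** ([AL, Lemma 7 and Theorem 3]). The Fricke involution satisfies $w_Nf=\pm f$. Suppose that $p\mid N$, and write $U=T_p$, so that $a_n(Ug)=a_{pn}(g)$. Then $a_p(f)=\pm1$. For every $g\in S$ the form $Ug+wg$ has level $N/p$, being the trace of $wg$ to that level. Every form $h$ of level $N/p$ satisfies $wh=p\,h(q^p)$.

**(C) The semistable model** (Igusa, Deligne–Rapoport; [DR, VI.6.7, VI.6.9, VII.2], [DI, §§8–9]). The curve $X$ has a proper flat model $\mathcal X$ over $R$ with the following properties.

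1. The special fibre is covered by étale maps $V\to\mathcal X$, which we call *charts*, with $V$ étale over $\operatorname{Spec}R[u,v]/(uv-p^k)$ for some $k\ge0$. In particular, $V$ is normal.
2. The cusp $\infty$ reduces to a smooth point. The $q$-expansion identifies the completed local ring there with $\mathbb Z_p[[q]]$.
3. If $p\nmid N$, the special fibre is irreducible. If $p\mid N$, it has two components, and $w$ exchanges the local rings of $\mathcal X$ at their generic points.

Property 1 is the usual étale-local form of semistability [SP, Tag 0CBY]. At a smooth point one takes $k=0$.

**(D) Néron models of elliptic curves** ([BLR, §§1.2 and 7.2]). An isogeny over $\mathbb Q$ extends to Néron models, so it pulls a Néron differential back to an integer multiple of a Néron differential. Let $\mathcal E$ be the Néron model over $R$ of an elliptic curve $E/\mathbb Q$, and let $A\supset R$ be a discrete valuation ring with uniformizer $p$. Then $\mathcal E(A)=E(\operatorname{Frac}A)$. (The required separability of the residue extension holds because $\mathbb F_p$ is perfect.)

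## 3. The trace of an integral cusp form is integral

In §§3–4 we write $E,\phi,\omega,c$ for $E_0,\phi_0,\omega_0,c_0$.

For $g\in S$, let $\phi_*g$ be the trace of $g$, the sum of its pullbacks by the local inverses of $\phi$. This is a holomorphic differential on $E(\mathbb C)$, so
$$\phi_*g=\lambda(g)\,\omega$$
for a linear form $\lambda\colon S\to\mathbb C$. When $g$ is defined over $\mathbb Q$, this says that
$$\lambda(g)=\operatorname{Tr}_{\mathbb Q(X)/\mathbb Q(E)}\bigl(g/\phi^*\omega\bigr)\in\mathbb Q. \tag{1}$$
Since $\int_{E(\mathbb C)}\phi_*g\wedge\bar\omega=c\int_{X(\mathbb C)}g\wedge\bar f$, the form $\lambda$ vanishes on $f^\perp$. By (A),
$$\lambda(T_ng)=a_n(f)\,\lambda(g)\qquad(g\in S,\ n\ge1). \tag{2}$$

**Proposition.** $\lambda(S_R)\subset R$.

The proof uses two lemmas. The first allows arbitrary ramification, including inseparable residue extensions.

**Lemma 1.** *Let $O$ be a henselian discrete valuation ring of characteristic $0$ with uniformizer $p$ and fraction field $F$. Let $L/F$ be a finite extension with valuation ring $O_L$, and let $D$ be a derivation of $L$ with $D(O)\subset O$. Then*
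$$\operatorname{Tr}_{L/F}\bigl(b\,D(u)/u\bigr)\in O\qquad\text{for all } b\in O_L,\ u\in L^\times .$$

*Proof.* Since $D(p)=0$ and $D(O)\subset O$, we have $|D(x)|\le|x|$ for all $x\in F$. Choose an $O$-basis $(\varepsilon_i)$ of $O_L$ such that
$$\Bigl|\sum x_i\varepsilon_i\Bigr|=\max_i|x_i\varepsilon_i|\qquad(x_i\in F).$$
The usual basis has this property. It consists of the products $\varpi^j\beta_l$, where $\varpi$ is a uniformizer of $L$, $0\le j<e(L/F)$, and the $\beta_l$ lift a basis of the residue extension.

Write $D=\nabla+C$, where
$$\nabla\Bigl(\sum x_i\varepsilon_i\Bigr)=\sum D(x_i)\,\varepsilon_i,\qquad C\Bigl(\sum x_i\varepsilon_i\Bigr)=\sum x_i\,D(\varepsilon_i).$$
Then $|\nabla(z)|\le|z|$ for all $z\in L$, and $C$ is $F$-linear. By the Leibniz rule,
$$b\,\frac{D(u)}u\,z=\Bigl[bu^{-1}\nabla(uz)-b\nabla(z)\Bigr]+\Bigl[u^{-1}bC(uz)-bC(z)\Bigr].$$
As a function of $z$, the second bracket is the difference of two conjugate $F$-linear maps, so it has trace $0$. The first bracket is $F$-linear because the other two terms are. Its absolute value is at most $|z|$, so it preserves the lattice $O_L$, and its trace lies in $O$. ∎

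**Lemma 2.** *Suppose that $g\in S_R$ and $wg\in S_R$. Then on every chart $V$ we have $g=b\,du/u$ for some $b\in\mathcal O(V)$.*

*Proof.* This is the $q$-expansion principle. Let $B$ be the local ring of $\mathcal X$ at the reduction of $\infty$, and let $\eta$ generate $\Omega^1_{B/R}$. Since $g$ is regular on $X$, we have $g=s\eta$ with $s\in B[1/p]$. By (C2), $\eta$ is $dq$ times a unit of $\widehat B=\mathbb Z_p[[q]]$. Hence $s\in B[1/p]\cap\widehat B=B$.

So $g$ is regular at the generic point of the component through $\infty$, and the same holds for $wg$. By (C3), $g$ is regular at every generic point of the special fibre.

At each point of codimension one of $V$, either $u$ or $v$ is a unit, so $du/u=-dv/v$ generates $\Omega^1_{V/R}$ there. The function $b=g/(du/u)$ is therefore regular in codimension one. Since $V$ is normal, $b$ is regular. ∎

*Proof of the Proposition.* Let $g\in S_R$.

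**Step 1: the case $wg\in S_R$.** Let $G(x,y)=0$ be a minimal Weierstrass equation of $E$, with signs chosen so that $\omega=dx/G_y=-dy/G_x$. The cubic $G$ is irreducible mod $p$. So the localization of $\mathbb Z[x,y]/(G)$ at the prime ideal $(p)$ is a discrete valuation ring with uniformizer $p$ and fraction field $\mathbb Q(E)$. Let $O$ be its strict henselization, and put $F=\operatorname{Frac}O$.

On any algebraic extension of $\mathbb Q(E)$, define a derivation $D$ by $dz=D(z)\,\omega$. Since $D(x)=G_y$ and $D(y)=-G_x$, it preserves $\mathbb Z[x,y]/(G)$. Derivations extend uniquely along localizations and étale maps, so $D(O)\subset O$.

The algebra $\mathbb Q(X)\otimes_{\mathbb Q(E)}F$ is a finite product of finite extensions $L$ of $F$. By (1),
$$\lambda(g)=\sum_L\operatorname{Tr}_{L/F}(g/\omega).$$
Fix a factor $L$. Since $\mathcal X$ is proper, the point $\operatorname{Spec}L\to X$ extends to a map $\operatorname{Spec}O_L\to\mathcal X$. Since $O_L$ is strictly henselian, this map lifts to a chart.

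Pulling back Lemma 2 gives $g/\omega=b\,D(u)/u$ in $L$, with $b\in O_L$. Here $u\ne0$ because $uv=p^k$. By Lemma 1, every term of the sum lies in $O$. Therefore $\lambda(g)\in O\cap\mathbb Q=R$.

**Step 2: the general case.** If $p\nmid N$, Step 1 already applies, so let $p\mid N$. By (B), the form $h=Ug+wg$ has level $N/p$, and applying $w$ gives
$$wUg=p\,h(q^p)-g. \tag{3}$$
By (A), there is an $m\ge0$ with $wg\in p^{-m}S_R$. We have $Ug\in S_R$, so $h\in p^{-m}S_R$. If $m\ge1$, then (3) shows that $wUg\in p^{-(m-1)}S_R$. Thus replacing $g$ by $Ug$ lowers $m$ by one.

It follows that $U^mg$ and $wU^mg$ both lie in $S_R$. Now (2), the equality $a_p(f)=\pm1$, and Step 1 give
$$\lambda(g)=\pm\lambda(U^mg)\in R. \qquad ∎$$

## 4. The reciprocal of $c$ is an intersection number

An element of $S_R$ whose coefficients are all divisible by $p$ lies in $pS_R$. So the linear forms $a_n$ span the dual of $S_R/pS_R$, and by Nakayama's lemma they generate $\operatorname{Hom}_R(S_R,R)$. By the Proposition, we can write $\lambda$ as a finite sum
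$$\lambda=\sum r_na_n\qquad\text{with } r_n\in R.$$
Put $T=\sum r_nT_n$. For all $g\in S$ and $m\ge1$, (A) and (2) give
$$a_m(Tg)=a_1(TT_mg)=\lambda(T_mg)=a_m(f)\,\lambda(g).$$
Hence
$$Tg=\lambda(g)\,f. \tag{4}$$

Now we use optimality. Since $\ker\pi_0$ is connected, the homotopy sequence of the fibration $\pi_0$ shows that
$$\phi_*\colon H_1(X(\mathbb C),\mathbb Z)=H_1(J_0(N)(\mathbb C),\mathbb Z)\longrightarrow H_1(E(\mathbb C),\mathbb Z)$$
is surjective. Choose integral classes $\gamma,\gamma'$ whose images $\delta,\delta'$ have intersection number $\delta\cdot\delta'=1$.

Represent $\delta$ by a loop avoiding the branch values of $\phi$, and let $\phi^{-1}\delta$ be its full preimage, a 1-cycle on $X(\mathbb C)$. For every $g\in S$, equation (4) gives
$$\int_{\phi^{-1}\delta}g=\int_\delta\phi_*g=\lambda(g)\int_\delta\omega=c\,\lambda(g)\int_\gamma f=c\int_\gamma Tg=c\int_{T\gamma}g .$$
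A real homology class is determined by the integrals of holomorphic differentials over it. So $\phi^{-1}\delta=c\,T\gamma$ in $H_1(X(\mathbb C),\mathbb Q)$. By the projection formula, $(\phi^{-1}\delta)\cdot\gamma'=\delta\cdot\delta'=1$. Therefore
$$\frac1c=(T\gamma)\cdot\gamma'=\sum r_n\,\bigl((T_n\gamma)\cdot\gamma'\bigr)\in R. \tag{5}$$
This proves that $\operatorname{ord}_p(c_0)\le0$.

## 5. End of the proof

It remains to check the standard inequalities
$$0\le\operatorname{ord}_p(c_1)\le\operatorname{ord}_p(c_0). \tag{6}$$
The arguments are essentially those of [St, Theorem 1.6], [Ed, Proposition 2] and [Č18, Lemma 2.12].

*The first inequality.* Let $A$ be the localization of $\mathbb Z[[q]]$ at the prime ideal $(p)$. It is a discrete valuation ring with uniformizer $p$, and it is stable under $d/dq$.

The Tate curve $\mathbb G_m/q^{N\mathbb Z}$ with its point $q$ of order $N$ defines a point $P\in X_1(N)(\operatorname{Frac}A)$. The image of $P$ in $X_0(N)$ is $w_N(\mathbb G_m/q^{\mathbb Z},\mu_N)$. Since $w_Nf=\pm f$, we get
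$$(\phi_1\circ P)^*\omega_1=\pm c_1\,f(q)\,dq/q .$$
By (D), $\phi_1\circ P$ extends to an $A$-point of the Néron model of $E_1$, on which $\omega_1$ is regular. Evaluating on $d/dq$ gives $c_1f(q)/q\in A$. The series $f(q)/q=1+\cdots$ is a unit of $A$, so $c_1\in A\cap\mathbb Q=R$.

*The second inequality.* The forgetful map $X_1(N)\to X_0(N)$ induces a homomorphism $\psi\colon J_1(N)\to J_0(N)\to E_0$ with
$$\psi^*\omega_0=(c_0/c_1)\,\pi_1^*\omega_1 .$$
So $\psi$ has zero derivative on $\ker\pi_1$. This kernel is connected and we are in characteristic $0$, so $\psi$ kills it. Hence $\psi=\nu\circ\pi_1$ for an isogeny $\nu\colon E_1\to E_0$ over $\mathbb Q$, and $\nu^*\omega_0=(c_0/c_1)\,\omega_1$. By (D), $c_0/c_1\in\mathbb Z$.

Together, (5) and (6) give
$$0\le\operatorname{ord}_p(c_1)\le\operatorname{ord}_p(c_0)\le0,$$
which proves the Theorem. ∎
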